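\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theoremMAIN*}{Main Theorem}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{K\"ahler--Einstein metrics on general Fano weighted complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the general member of every family of smooth Fano weighted complete intersections admits a K\"ahler--Einstein metric, and that it is K-stable unless it is a projective space or a quadric.
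\end{abstract}

\maketitle

\section{Introduction}

A Fano manifold is called K\"ahler--Einstein if it carries a K\"ahler form $\omega$ with $\mathrm{Ric}(\omega)=\omega$. Such a form exists exactly when the manifold is K-polystable (\cite{B16}, \cite{CDS15}, \cite{T15}).

Complete intersections are the first examples on which to test this condition in arbitrary dimension. Fermat hypersurfaces, and diagonal complete intersections of equal degrees, were treated in \cite{AGP06}. Xu and Zhuang listed the case of unequal degrees as an open problem and pointed to the weighted setting alongside it (\cite{XZ26}). Campo, DeVleming and Duarte Guerreiro have since solved the problem in projective space.

\begin{theorem}[{\cite{CDD26}}]\label{theorem:CDD}
A general Fano complete intersection in projective space is K-polystable. It is K-stable unless it is a projective space or a quadric.
\end{theorem}

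In this article a weighted complete intersection is well formed, quasi-smooth and not a linear cone. A family is specified by its weights and degrees. Families of smooth weighted hypersurfaces contain Fermat members, whose stability is known (\cite{ST24}, \cite{LST25}). The article \cite{CDD26} also generalizes Theorem~\ref{theorem:CDD} to weighted complete intersections, and we claim no novelty for the families covered there. To our knowledge, no earlier result treats all smooth families.

Two difficulties appear in the weighted case. The ambient space is K-unstable, and the weights cannot in general be paired with the degrees. For instance, the general
\[
X_{16,21,25,30}\subset\PP(1^k,6,10,15),\qquad k\geq 62,
\]
is a Fano manifold, although $30$ is the only degree divisible by any of the three large weights.

This leaves the following questions:
\begin{enumerate}
\item Does every family of smooth Fano weighted complete intersections have a K\"ahler--Einstein member?
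\item For which general boundary divisors is such a variety K-semistable?
\item When does a family of weighted homogeneous complete intersection singularities contain one with a Sasaki--Einstein link?
\end{enumerate}

We answer the first question with no hypothesis on the weights, degrees, codimension or index.

\begin{theoremMAIN*}
The general member of every family of smooth Fano weighted complete intersections admits a K\"ahler--Einstein metric. It is K-stable unless it is a projective space or a quadric.
\end{theoremMAIN*}

The second question also has a complete answer.

\begin{theoremA*}
Fix a family of smooth Fano weighted complete intersections $X$ of dimension $N-1\geq1$ with $-K_X=\OO_X(I)$. Fix positive integers $e_l$ and rational numbers $\gamma_l\in[0,1)$ such that $r:=I-\sum\gamma_le_l>0$. For general $X$ and general $D_l\in|\OO_X(e_l)|$, the pair $(X,\sum\gamma_lD_l)$ is a K-semistable log Fano pair if and only if
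\[
e_l(1-\gamma_l)\geq \frac{r}{N}\qquad\text{for every } l.
\]
\end{theoremA*}

For hyperplanes in $\PP^n$ this is due to Fujita (\cite{Fu21}). Other configurations in $\PP^n$ were treated in \cite{LoZ23} and \cite{SZZ23}.

For the third question we obtain a sufficient condition for K-semistability with arbitrary weights. When the weights divide the degrees we obtain an exact criterion, which extends the theorem of Liu, Sano and Tasin on Brieskorn--Pham links (\cite[Theorem~1.4]{LST25}) to every codimension.

\begin{theoremB*}
Consider complete intersections $\widehat X\subset\Aff^m$ with weights $w_1,\ldots,w_m$ and degrees $d_1,\ldots,d_c$, where $c\geq1$ and no degree equals a weight. Suppose that the general one has an isolated singularity, that $N:=m-c\geq3$, and that $I:=\sum w_i-\sum d_j>0$. Put $\rho=I/N$.
\begin{enumerate}
\item Suppose that $\rho\leq\min w_i$ and that, for every $T\subset\{1,\ldots,m\}$,
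\[
\sum_{i\in T}(w_i-\rho)\leq\sum_{j\,:\,w_i\mid d_j\text{ for some }i\in T}(d_j-\rho).
\]
Then the general $\widehat X$ is a K-semistable Fano cone.
\item Suppose that every weight divides every degree. Then the family contains an isolated singularity whose link is Sasaki--Einstein, with Reeb field proportional to the weights, if and only if $\rho<\min w_i$.
\end{enumerate}
\end{theoremB*}

We follow the strategy used by Jeong, Kim, Park and Won for Sasaki--Einstein $7$-manifolds (\cite{JKPW26}). They choose equations of Thom--Sebastiani type, descend along a cyclic cover to a log Fano pair on a weighted projective space, and estimate that pair by equivariant and Abban--Zhuang arguments. Covers were used for K-stability earlier in \cite{AGP06}, \cite{D16} and \cite{LZ22}.

We turn the descent into an inductive step that removes one variable at a time (Lemma~\ref{lemma:cover}), using the interpolation of boundaries from \cite{LS14} and \cite{ADL24}. Variables that cannot be removed in this way are handled by a toric estimate (Lemma~\ref{lemma:toric}). An arithmetic inequality (Lemma~\ref{lemma:arithmetic}) shows that these two tools cover every smooth family. We do not prove that every smooth member is K-stable.

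\section{Smooth weighted complete intersections}\label{section:WCI}

We work over $\mathbb{C}$. Write
\[
\PP=\PP(1^k,a_1,\ldots,a_s),\qquad a_i\geq2,
\]
with coordinates $x_1,\ldots,x_k,y_1,\ldots,y_s$. Let $X\subset\PP$ be a smooth Fano weighted complete intersection of degrees $d_1,\ldots,d_c$. No $d_j$ equals a weight, and $X$ is disjoint from the singular locus of $\PP$ (\cite[Proposition~8]{Di86}). Put
\[
N=\dim X+1=k+s-c,\qquad I=k+\sum a_i-\sum d_j,
\]
so that $-K_X=\OO_X(I)$.

\begin{theorem}[{\cite[Theorem~1.2 and Corollary~5.3]{PST17}}]\label{theorem:PST}
For general $X$ as above, $k\geq c+1$ and a general member of $|\OO_X(1)|$ is smooth.
\end{theorem}

In particular, every $d_j$ is at least $2$. For $T\subset\{1,\ldots,s\}$, let $J(T)$ be the set of $j$ such that some monomial in the variables $y_i$, $i\in T$, has degree $d_j$. Since no degree is a weight,
\begin{equation}\label{eq:double}
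d_j\geq2\min_{i\in T}a_i\qquad\text{for } j\in J(T).
\end{equation}
If the weights indexed by $T$ have a common factor, the corresponding coordinate stratum lies in the singular locus of $\PP$. It has dimension $|T|-1$ and misses $X$, so at least $|T|$ equations are nonzero on it. Thus
\begin{equation}\label{eq:regular}
\gcd\{a_i : i\in T\}>1\quad\Longrightarrow\quad |J(T)|\geq|T|.
\end{equation}
This refines the regularity condition of \cite{PST17}.

\section{Arithmetic of weights and degrees}\label{section:arithmetic}

Fix $\rho\in[0,1]$. Define $C(d)=0$ for $d<6$, and
\[
C(d)=\min\left\{\left(1-\frac{\rho}{3}\right)d,\ d-3\right\}\qquad\text{for } d\geq6.
\]

\begin{lemma}\label{lemma:arithmetic}
If $a_i\geq3$ for every $i\in T$, then
\[
\sum_{i\in T}(a_i-\rho)\leq\sum_{j\in J(T)}C(d_j).
\]
\end{lemma}

\begin{proof}
For a power $q>1$ of a prime $p$, put $\Lambda(q)=\log p$. Then $\sum_{q\mid a}\Lambda(q)=\log a$.

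Fix $q$, and list the indices $i\in T$ with $q\mid a_i$ as $i_1,i_2,\ldots$ in order of decreasing weight. By \eqref{eq:double} and \eqref{eq:regular}, the set $J(\{i_1,\ldots,i_l\})$ has at least $l$ elements, and each of them satisfies $q\mid d_j$ and $d_j\geq2a_{i_l}$. Choosing one index at a time, we obtain an injective map $i\mapsto j(i,q)\in J(T)$ with
\[
q\mid d_{j(i,q)},\qquad d_{j(i,q)}\geq2a_i.
\]
Put
\[
W_j=\sum_{(i,q)\,:\,j(i,q)=j}\frac{a_i-\rho}{\log a_i}\,\Lambda(q).
\]
Then $\sum_jW_j=\sum_{i\in T}(a_i-\rho)$, so it suffices to prove $W_j\leq C(d_j)$.

Write $d=d_j$. Each prime power occurs at most once in $W_j$, and it divides $d$. The weights that occur satisfy $3\leq a_i\leq d/2$, so $W_j=0$ if $d<6$. The function $(t-\rho)/\log t$ increases for $t\geq3$. Hence, for $d\geq6$,
\[
W_j\leq\left(\frac d2-\rho\right)\frac{\log d}{\log(d/2)}.
\]
For $d\geq16$ the last factor is at most $\frac43$, and $W_j\leq\frac23d\leq C(d)$. For $12\leq d\leq15$ it is less than $\frac75$, and $W_j\leq\frac7{10}d-\frac75\rho\leq C(d)$.

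For $6\leq d\leq11$ only the weights $3$, $4$, $5$ can occur, and the definition of $W_j$ gives the following bounds:
\[
\begin{array}{c|cccccc}
d&6&7&8&9&10&11\\ \hline
W_j\leq&3-\rho&0&4-\rho&3-\rho&7-\frac32\rho&0
\end{array}
\]
Each entry is at most $C(d)$.
\end{proof}

\section{K\"ahler--Einstein metrics via the $\delta$-invariant}\label{section:delta}

Let $(W,\Delta_W)$ be a klt log Fano pair of dimension $n$ with $-(K_W+\Delta_W)\sim_\QQ rL$, where $L$ is ample. For a prime divisor $E$ over $W$, denote its log discrepancy by $A_{(W,\Delta_W)}(E)$ and put
\[
S_L(E)=\frac1{L^n}\int_0^\infty\operatorname{vol}(L-uE)\,du,\qquad
\beta(E)=A_{(W,\Delta_W)}(E)-rS_L(E).
\]
For any klt projective variety $Y$ with an ample divisor $L$, the number $\delta(Y;L)=\inf_EA_Y(E)/S_L(E)$ is positive (\cite{BJ20}). We use the following results.

\begin{theorem}\label{theorem:known}
\leavevmode
\begin{enumerate}
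\item The pair is K-semistable (resp.\ K-stable) if and only if $\beta(E)\geq0$ (resp.\ $\beta(E)>0$) for every $E$. In the K-stable case $\inf A/(rS_L)>1$ (\cite{Fu19}, \cite{Li17}, \cite{BX19}, \cite{LXZ22}). If a torus acts on the pair, K-semistability can be tested on invariant divisors (\cite[Corollary~4.14]{Z21}).
\item Let $\pi\colon(W',\Delta')\to(W,\Delta_W)$ be a finite Galois morphism of log Fano pairs with $K_{W'}+\Delta'=\pi^*(K_W+\Delta_W)$. Then one pair is K-semistable (resp.\ K-polystable) if and only if the other is (\cite[Theorem~1.2]{LZ22}).
\item K-semistability and K-stability are Zariski open conditions in $\QQ$-Gorenstein families of log Fano pairs (\cite{BLX22}, \cite{X20}, \cite{LXZ22}).
\item A K-polystable pair has reductive automorphism group (\cite{ABHX20}). It is K-stable if and only if this group is finite (\cite{BX19}).
\end{enumerate}
\end{theorem}

It is convenient to compute on cones. Let $\widehat W=\operatorname{Spec}R$ be a normal weighted homogeneous complete intersection of dimension $m\geq1$ in an affine space with positive weights. The affine space itself is allowed. Let $\Delta=\sum\gamma_l\dv(g_l)$, where the $g_l\in R$ are nonzero and homogeneous and the $\gamma_l\geq0$ are rational. Assume that
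\[
r:=\sum(\text{weights})-\sum(\text{degrees of the equations})-\sum\gamma_l\deg g_l
\]
is positive. We call $(\widehat W,\Delta)$ a \emph{graded pair of slope} $r/m$.

A \emph{valuation} will mean a positive rational multiple of $\ord_E$, where $E$ is a $\Gm$-invariant prime divisor over $\widehat W$. Put
\[
S(v)=\lim_{p\to\infty}\frac1{p\dim R_p}\max\sum_iv(s_i),\qquad\beta(v)=A_\Delta(v)-rS(v),
\]
where the maximum is over the bases $\{s_i\}$ of $R_p\neq0$. We call the graded pair \emph{semistable} if $\beta(v)\geq0$ for every valuation $v$.

For $m\geq2$, let $(W,\Delta_W)$ be the quotient of the pair by $\Gm$, with the branch divisor of the action included in $\Delta_W$. On homogeneous elements, a valuation has the form $\lambda\ord_E+t\deg$ with $E$ over $W$ and $\lambda,t\geq0$. Its log discrepancy is $\lambda A(E)+tr$ and its $S$-invariant is $\lambda S_{\OO(1)}(E)+t$. So the graded pair is semistable if and only if $(W,\Delta_W)$ is a K-semistable klt log Fano pair (cf.\ \cite{Li17}, \cite[\S2.3]{LST25}). Every graded pair on $\Aff^1$ is semistable.

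Two observations will be used repeatedly. First, $\beta(v)$ is affine in the $\gamma_l$, so semistability is a convex condition on them. Second, let $u$ be a new homogeneous variable. Since $\dim R_q$ grows like $q^{m-1}$, the factor from $R$ in a basis element $hu^l$ of $R[u]_p$ carries on average the fraction $\frac m{m+1}$ of the degree as $p\to\infty$. We refer to this as \emph{averaging}.

The next two lemmas are forms of the cone construction (\cite{LL19}, \cite[Lemma on projective cones in \S5]{LoZ23}). We prove them in the generality we need.

\begin{lemma}\label{lemma:product}
Let $(\Aff^m,\Delta)$ be semistable of slope $\rho$, and let $u$ be a new variable of weight $b\geq\rho$. Then $\left(\Aff^{m+1},\Delta+(1-\frac\rho b)\dv(u)\right)$ is semistable of slope $\rho$.
\end{lemma}

\begin{proof}
The new pair is klt and has slope $\rho$. By Theorem~\ref{theorem:known}(1), it suffices to consider valuations that are also invariant under scaling $u$. They have the form
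\[
v\left(\sum g_lu^l\right)=\min_l\left(w(g_l)+lt\right),
\]
where $t\geq0$ and $w$ is a valuation on $\Aff^m$ or is trivial. The log discrepancy of $v$ is $A_\Delta(w)+t\rho/b$. Averaging gives $(m+1)S(v)=mS(w)+t/b$. Therefore $\beta(v)=\beta(w)\geq0$.
\end{proof}

\begin{lemma}\label{lemma:adjunction}
Let homogeneous polynomials $f_1,\ldots,f_c$ of degrees $d_j$ define a normal complete intersection $\widehat X\subset\Aff^m$ of dimension $N\geq2$ that is not contained in the support of $\Delta$. If
\[
\left(\Aff^m,\ \Delta+\sum_j\left(1-\frac\rho{d_j}\right)\dv(f_j)\right)
\]
is semistable of slope $\rho$, then so is $(\widehat X,\Delta|_{\widehat X})$.
\end{lemma}

\begin{proof}
The second pair has slope $\rho$ because $m=N+c$. Let $w=\ord_E$ be a valuation on $\widehat X$, and write $A(w)$ for its log discrepancy with respect to the second pair.

Take an equivariant log resolution of $(\Aff^m,\Delta+\sum\dv(f_j))$ that is an isomorphism over the generic point of $\widehat X$ and also principalizes a lift of an ideal extracting $E$. The proper transform $\widetilde X$ is a component of the intersection of the proper transforms $\widetilde D_j$ of the divisors $\dv(f_j)$. The divisor $E$ is a component of $\widetilde X\cap G$ for one further boundary component $G$. For an integer $t>0$, let $v_t$ be the monomial valuation at the generic point of $E$ with weight $1$ along $G$ and weight $t$ along each $\widetilde D_j$.

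By adjunction, the log discrepancy of $v_t$ with respect to $\Delta+\sum\dv(f_j)$ is $A(w)$. The hypothesis therefore gives
\begin{equation}\label{eq:adj1}
A(w)+\rho\sum_j\frac{v_t(f_j)}{d_j}\geq\rho\,mS(v_t).
\end{equation}

Let $R$ be the coordinate ring of $\widehat X$. Take $p$ so divisible that $R_p$ generates the $p$-th Veronese subring. Let $S^{(p)}$ be the $S$-invariant of the filtration of that subring generated by the $w$-filtration of $R_p$. Then $S^{(p)}\to S(w)$ by Fujita approximation for filtrations (\cite{BC11}, \cite{BJ20}).

Lift a basis of $R_p$ compatible with $w$ to polynomials $g_i$. For $t\gg0$ we have $v_t(g_i)=w(g_i|_{\widehat X})$ for all $i$. Since the $f_j$ form a regular sequence, the polynomial ring has a basis of products $f_1^{\alpha_1}\cdots f_c^{\alpha_c}h$, where $h$ runs through lifts of bases of the spaces $R_q$. Apart from a proportion that tends to zero as $q\to\infty$, we may take the $h$ to be monomials in the $g_i$, compatible with the generated filtration, times a fixed polynomial depending on $q$ modulo $p$. Averaging yields
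\[
mS(v_t)\geq\sum_j\frac{v_t(f_j)}{d_j}+NS^{(p)}.
\]
Together with \eqref{eq:adj1}, this gives $A(w)\geq\rho NS^{(p)}$. Now let $p\to\infty$.
\end{proof}

The Abban--Zhuang method enters through the following passage from semistability to stability.

\begin{lemma}\label{lemma:strict}
Let $V$ be a normal projective variety of dimension $n\geq2$ with $-K_V\sim_\QQ(i+e)L$, where $L$ is ample. Let $Y\sim_\QQ eL$ be a smooth prime divisor in the smooth locus of $V$. Assume that either $i=0$, or $Y$ is a K-stable Fano manifold. If $(V,\gamma Y)$ is K-semistable for all rational $\gamma$ in an open subinterval of $(0,1)$, then it is K-stable for all such $\gamma$.
\end{lemma}

\begin{proof}
In both cases $\delta(Y;L)>i\geq0$. Put $\tau=e(1-\gamma)$, so that $-(K_V+\gamma Y)\sim_\QQ(i+\tau)L$. Since $S_L(Y)=\frac1{(n+1)e}$, the inequality $\beta(Y)\geq0$ reads $\tau\geq i/n$. In particular $i/n<e$.

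Suppose that $\beta(E)=0$ at some $\gamma$ in the interval. As a function of $\gamma$, the number $\beta(E)$ is affine and nonnegative on the interval, so it vanishes identically. Its derivative gives $\ord_E(Y)=eS_L(E)>0$. Hence the center of $E$ lies in $Y$.

We apply \cite[Theorem~3.2]{AZ22} to the divisor $Y$. The refinement of $L$ by $Y$ consists of the systems $(1-eu)L|_Y$ with $0\leq u\leq1/e$, and its $S$-invariant is $\frac n{n+1}S_{L|_Y}$. For every rational $\tau\in(0,e]$, we obtain
\[
i+\tau=\frac{A_{(V,\gamma Y)}(E)}{S_L(E)}\geq\min\left\{(n+1)\tau,\ \frac{n+1}n\,\delta(Y;L)\right\}.
\]
This is false when $\tau$ is slightly larger than $i/n$.
\end{proof}

\section{K-semistability of weighted log Fano pairs}\label{section:semistability}

Fix a rational number $\rho>0$. Consider a list of weights $\mathbf w=(w_1,\ldots,w_m)$, a list of degrees $\mathbf d=(d_j)$, and nonnegative rational numbers $\kappa=(\kappa_j)$. We call $(\mathbf w;\mathbf d;\kappa)$ \emph{good} if
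\[
\sum_j\kappa_j=\sum_i(w_i-\rho)
\]
and, for general homogeneous $f_j$ of degree $d_j$, the graded pair
\[
\left(\Aff^m,\ \sum_j\frac{\kappa_j}{d_j}\dv(f_j)\right)
\]
is semistable. Terms with $\kappa_j=0$ are omitted, and the other $f_j$ must be nonzero. The equality says that the slope is $\rho$. The empty list of weights with $\kappa=0$ is good by convention.

By Theorem~\ref{theorem:known}(3), one semistable choice of the $f_j$ suffices to prove goodness. For fixed $\mathbf w$ and $\mathbf d$, the good $\kappa$ are closed under rational convex combinations.

\begin{lemma}\label{lemma:cover}
Let $(\mathbf w;\mathbf d;\kappa)$ be good. Suppose that an integer $b\geq\rho$ divides $d_j$ and that $\kappa_j\leq d_j-b$. Then the data remain good after we append the weight $b$ and increase $\kappa_j$ by $b-\rho$.
\end{lemma}

\begin{proof}
Write $d=d_j$ and $F=f_j$, and let $\Delta$ be the sum of the other boundary terms. Let $x$ be the new variable. If $\kappa_j=0$, take $x^{d/b}$ as the new $f_j$ and apply Lemma~\ref{lemma:product}.

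Otherwise take $F+x^{d/b}$ as the new $f_j$. Under the cyclic cover $u=x^{d/b}$, the new pair is the crepant pullback of
\[
\Gamma(p,q):=\left(\Aff^{m+1},\ \Delta+p\dv(u)+q\dv(F+u)\right),
\]
where $u$ has weight $d$ and
\[
p=1-\frac bd,\qquad q=\frac{\kappa_j+b-\rho}d.
\]
Put $P=1-\rho/d$ and $Q=\kappa_j/d$. Then $p+q=P+Q$ and $Q\leq p\leq P$. So $(p,q)$ lies on the segment joining $(P,Q)$ to $(Q,P)$.

The boundary $\Delta+P\dv(u)+Q\dv(F+tu)$ is semistable for $t=0$ by Lemma~\ref{lemma:product}. By openness it is semistable for some $t\neq0$, and rescaling $u$ shows that $\Gamma(P,Q)$ is semistable. The graded involution $u\mapsto-F-u$ fixes $\Delta$ and exchanges $\Gamma(P,Q)$ with $\Gamma(Q,P)$. By convexity, $\Gamma(p,q)$ is semistable. Theorem~\ref{theorem:known}(2) completes the proof.
\end{proof}

Convexity also allows the contribution of a variable to be shared among several equations.

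\begin{proposition}\label{proposition:transport}
Let $(\mathbf w;\mathbf d;\kappa^*)$ be good. Let $b_1,\ldots,b_k\geq\rho$ be integers such that $\kappa^*_j\leq d_j-b_l$ whenever $b_l\mid d_j$. Let $\lambda_{lj}\geq0$ be rational numbers, with $\lambda_{lj}=0$ unless $b_l\mid d_j$, such that
\[
\sum_j\lambda_{lj}=b_l-\rho,\qquad\kappa_j:=\kappa_j^*+\sum_l\lambda_{lj}\leq d_j-\rho.
\]
Then $(\mathbf w,b_1,\ldots,b_k;\mathbf d;\kappa)$ is good.
\end{proposition}

\begin{proof}
We use induction on $k$. A weight $b_l=\rho$ can be appended last by Lemma~\ref{lemma:product}, so assume that every $b_l>\rho$. The matrices $\lambda$ satisfying the conditions form a rational polytope. By convexity, we may assume that $\lambda$ is a vertex.

We claim that some row has exactly one nonzero entry. Suppose that every row has at least two. Form the bipartite graph on rows and columns whose edges are the nonzero entries. It has no cycle, since adding $\pm\varepsilon$ alternately along a cycle preserves all row and column sums. Hence there is a path joining two leaves, and both leaves are columns.

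Let $j$ be one of these leaves, adjacent to the row $l$. If $\kappa_j=d_j-\rho$, then
\[
\lambda_{lj}=d_j-\rho-\kappa_j^*\geq b_l-\rho,
\]
so row $l$ has only one nonzero entry, contrary to our assumption. Thus $\kappa_j<d_j-\rho$ at both ends of the path. Adding $\pm\varepsilon$ alternately along the path then stays in the polytope for both signs. This is impossible at a vertex, and the claim follows.

Let row $l$ be concentrated in column $j$. Deleting the row leaves good data by induction, and their $j$-th coefficient is $\kappa_j-(b_l-\rho)\leq d_j-b_l$. Lemma~\ref{lemma:cover} restores the deleted weight.
\end{proof}

The next lemma needs no divisibility assumption. The sets $J(T)$ are defined as in Section~\ref{section:WCI}.

\begin{lemma}\label{lemma:toric}
Let $a_1,\ldots,a_m\geq M>\rho$ be weights, with $M$ rational. Let $0\leq C_j\leq(1-\frac\rho M)d_j$ be rational numbers such that
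\[
\sum_{i\in T}(a_i-\rho)\leq\sum_{j\in J(T)}C_j\qquad\text{for every } T.
\]
Then $(\mathbf a;\mathbf d;\kappa)$ is good for some $\kappa$ with $\kappa_j\leq C_j$.
\end{lemma}

\begin{proof}
To a monomial $y^\alpha$ of degree $d_j$, attach the vector $\sigma(\alpha)=(a_i\alpha_i/d_j)_i$, whose entries sum to $1$. We first find rational numbers $\lambda_{j\alpha}\geq0$ with
\begin{equation}\label{eq:transport}
\sum_{j,\alpha}\lambda_{j\alpha}\sigma(\alpha)=(a_i-\rho)_i,\qquad\kappa_j:=\sum_\alpha\lambda_{j\alpha}\leq C_j.
\end{equation}
For $z\in\mathbb{R}^m$, let $h_j(z)$ be the maximum of $0$ and the numbers $\langle z,\sigma(\alpha)\rangle$ with $\deg y^\alpha=d_j$. By the separation theorem, \eqref{eq:transport} is solvable if $\sum_i(a_i-\rho)z_i\leq\sum_jC_jh_j(z)$ for all $z$. Put $T_t=\{i:z_i>t\}$. If $j\in J(T_t)$, then $h_j(z)>t$. Hence
\[
\sum_i(a_i-\rho)z_i\leq\int_0^\infty\sum_{i\in T_t}(a_i-\rho)\,dt\leq\int_0^\infty\sum_{j\in J(T_t)}C_j\,dt\leq\sum_jC_jh_j(z).
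\]
The system has rational coefficients, so it has a rational solution.

Discard the indices with $\kappa_j=0$. Let $\mathfrak a_j$ be the ideal generated by the monomials of degree $d_j$. For every valuation $v$, \eqref{eq:transport} gives
\begin{equation}\label{eq:monomial}
\sum_j\frac{\kappa_j}{d_j}v(\mathfrak a_j)\leq\sum_{j,\alpha}\frac{\lambda_{j\alpha}}{d_j}v(y^\alpha)=\sum_i\left(1-\frac\rho{a_i}\right)v(y_i).
\end{equation}
On a toric log resolution of $\prod\mathfrak a_j$, the movable parts of general $f_j$ belong to free linear systems. By Bertini's theorem, they form a simple normal crossing divisor with the toric boundary. Therefore, for all $v$,
\begin{equation}\label{eq:bertini}
\sum_j\left(v(f_j)-v(\mathfrak a_j)\right)\leq A_{\Aff^m}(v)-\sum_iv(y_i).
\end{equation}

Put $\theta=\rho/M$ and $\Delta=\sum\frac{\kappa_j}{d_j}\dv(f_j)$. By Lemma~\ref{lemma:product}, the boundary $B=\sum(1-\frac M{a_i})\dv(y_i)$ is semistable of slope $M$. We compute
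\[
\begin{split}
A_\Delta(v)-\theta A_B(v)={}&(1-\theta)\left(A_{\Aff^m}(v)-\sum_iv(y_i)\right)\\
&+\sum_i\left(1-\frac\rho{a_i}\right)v(y_i)-\sum_j\frac{\kappa_j}{d_j}v(f_j).
\end{split}
\]
Since $\kappa_j/d_j\leq1-\theta$, this is nonnegative by \eqref{eq:monomial} and \eqref{eq:bertini}. Consequently $A_\Delta(v)\geq\theta MmS(v)=\rho mS(v)$.
\end{proof}

We now return to the weights $\mathbf a$ and degrees $\mathbf d$ of a smooth Fano family, as in Section~\ref{section:WCI}.

\begin{proposition}\label{proposition:core}
For every rational $\rho\in(0,1]$, there is a good triple $(\mathbf a;\mathbf d;\kappa^*)$ with $\kappa_j^*\leq d_j-1-\rho$ for all $j$.
\end{proposition}

\begin{proof}
Apply Lemmas~\ref{lemma:arithmetic} and~\ref{lemma:toric}, with $M=3$, to the weights $a_i\geq3$. We obtain good data with $\kappa_j\leq\max\{d_j-3,0\}\leq d_j-1-\rho$.

By \eqref{eq:double} and \eqref{eq:regular}, the weights equal to $2$ can be assigned to distinct indices $j$ with $d_j$ even and $d_j\geq4$. Append them by Lemma~\ref{lemma:cover}. Each affected coefficient becomes at most $(d_j-3)+(2-\rho)=d_j-1-\rho$.
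\end{proof}

In particular, $\sum(a_i-\rho)\leq\sum(d_j-1-\rho)$ for these $\rho$. Taking $\rho=1$ and letting $\rho\to0$, we obtain
\begin{equation}\label{eq:bounds}
N\geq I+c,\qquad k\geq I+c.
\end{equation}
The second inequality is also a consequence of the results of \cite{PST17}.

\begin{proposition}\label{proposition:all}
Let $k'\geq1$, let $\rho\in(0,1]$ be rational, and let $\mathbf e=(e_l)$ be a possibly empty list of additional degrees. Suppose that rational numbers $\kappa_j$ and $\kappa_l'$ satisfy
\[
d_j-1-\rho\leq\kappa_j\leq d_j-\rho,\qquad0\leq\kappa'_l\leq e_l-\rho,
\]
\[
\sum\kappa_j+\sum\kappa'_l=k'(1-\rho)+\sum(a_i-\rho).
\]
Then $(1^{k'},\mathbf a;\mathbf d,\mathbf e;\kappa,\kappa')$ is good.
\end{proposition}

\begin{proof}
Take $\kappa^*$ from Proposition~\ref{proposition:core} and extend it by zero on the additional degrees. The vector $(\kappa,\kappa')-\kappa^*$ is nonnegative, and its entries sum to $k'(1-\rho)$. Apply Proposition~\ref{proposition:transport} with $k'$ weights equal to $1$, taking every row of $\lambda$ to be $1/k'$ times this vector.
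\end{proof}

\begin{proof}[Proof of Theorem A]
Put $\rho=r/N$. It lies in $(0,1]$ by \eqref{eq:bounds}. If the stated inequalities hold, Proposition~\ref{proposition:all} applies with $k'=k$, $\kappa_j=d_j-\rho$ and $\kappa_l'=\gamma_le_l$. Lemma~\ref{lemma:adjunction} then shows that the pair is K-semistable.

Conversely, let $E$ be a component of $D_l$. Then $A(E)\leq1-\gamma_l$. Averaging over a basis filtered by the powers of the equation of $D_l$ gives $S_{\OO(1)}(E)\geq1/(Ne_l)$. Hence $\beta(E)\geq0$ implies $e_l(1-\gamma_l)\geq r/N$.
\end{proof}

\section{Proof of Main Theorem}\label{section:proof}

If $c=0$, then $s=0$ by \eqref{eq:regular}, and $X$ is a projective space. If $c=1$ and $d_1=2$, then $s=0$ by \eqref{eq:double} and \eqref{eq:regular}, and $X$ is a quadric. Both are K\"ahler--Einstein. We exclude these families and prove K-stability by induction on $I$.

The remaining families have $\dim X\geq2$. Indeed, if $N=2$, then \eqref{eq:bounds} gives $I=c=1$ and $k\geq2$, while $k+s=3$. If $s=1$, then $I=2+a_1-d_1\leq2-a_1\leq0$, which is impossible. If $s=0$, then $X$ is a conic.

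Order the degrees so that $d_1$ is the largest. Let $F_1,\ldots,F_c$ be general polynomials of degrees $d_1,\ldots,d_c$ that do not involve $x_k$. Define
\[
\begin{aligned}
Y&=\{F_1=F_2=\cdots=F_c=0\}&&\subset\PP(1^{k-1},\mathbf a),\\
Z&=\{F_2=\cdots=F_c=0\}&&\subset\PP(1^{k-1},\mathbf a),\\
X'&=\{x_k^{d_1}+F_1=F_2=\cdots=F_c=0\}&&\subset\PP(1^k,\mathbf a).
\end{aligned}
\]
We show that $X'$, which may be singular, is K-stable.

By Theorem~\ref{theorem:PST}, the variety $Y$ is smooth. It is connected, and $\Gm$ acts freely on its punctured cone. If $I=1$, then $K_Y$ is trivial. If $I\geq2$, then $k-1\geq2$ by \eqref{eq:bounds}, and $Y$ is a general smooth Fano weighted complete intersection of index $I-1$ with the same degrees. In this case $Y$ is K-stable by induction.

Both $Z$ and $X'$ are smooth along their ample divisors $Y$ and $H:=\{x_k=0\}\cong Y$. The loci where their cones are singular, or where $\Gm$ does not act freely, miss these divisors and so have finite image. Hence $Z$, $X'$ and their cones are normal, and the $\Gm$-actions have no branch divisors. Moreover, $X'$ is disjoint from the singular locus of $\PP$, which lies in $\{x_k=0\}$.

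For a rational number $\tau$ near $1$, put
\[
\rho=\frac{I-1+\tau}N,\qquad\kappa_1=d_1-\tau,\qquad\kappa_j=d_j-\rho\quad(j\geq2).
\]
At $\tau=1$ we have $0<\rho<1$ by \eqref{eq:bounds}. So the hypotheses of Proposition~\ref{proposition:all} hold with $k'=k-1$ whenever $|\tau-1|\leq\varepsilon$, for a small rational $\varepsilon>0$. By Lemma~\ref{lemma:adjunction}, for general $F_j$ the pair
\[
\left(Z,\left(1-\frac\tau{d_1}\right)Y\right)
\]
is K-semistable at $\tau=1\pm\varepsilon$. It is K-semistable between these values by convexity, and K-stable for $|\tau-1|<\varepsilon$ by Lemma~\ref{lemma:strict}.

The projection $\pi\colon X'\to Z$ is a cyclic cover of degree $d_1$, and
\[
K_{X'}+\eta H=\pi^*\left(K_Z+\left(1-\frac{1-\eta}{d_1}\right)Y\right).
\]
By Theorem~\ref{theorem:known}(2), the variety $X'$ is K-polystable and $(X',\eta H)$ is K-semistable for $0<\eta<\varepsilon$. A second application of Lemma~\ref{lemma:strict} shows that these pairs are K-stable. In particular, $\Aut(X',H)$ is finite.

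Next we show that $\Aut(X')$ is finite. If $d_1=2$, then $X'$ is a smooth Fano complete intersection of at least two quadrics in projective space, and finiteness follows from \cite[Th\'eor\`eme~3.1]{Be13}.

Suppose that $d_1\geq3$. Let $\mathfrak g$ be the Lie algebra of the reductive group $\Aut^0(X')$, and let $\sigma$ generate the Galois group of $\pi$. Since $\Aut(X',H)$ is finite, taking the normal component of a vector field defines a $\sigma$-equivariant injection
\[
\mathfrak g\hookrightarrow H^0(H,\mathcal N_{H/X'}).
\]
The automorphism $\sigma$ fixes $H$ pointwise and acts on its normal bundle by a primitive $d_1$-th root of unity. So it acts on $\mathfrak g$ as multiplication by such a root $\zeta$. On $[\mathfrak g,\mathfrak g]$ it also acts by $\zeta^2\neq\zeta$. Hence $\mathfrak g$ is abelian and $\Aut^0(X')$ is a torus. But $\sigma$ preserves the cocharacter lattice of this torus, and $\zeta$ is not an integer. Therefore $\mathfrak g=0$.

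Thus $X'$ is K-stable. The complete intersections of the given degrees that avoid the singular locus of $\PP$ form a flat Gorenstein family over an irreducible base, and this family contains $X'$. By Theorem~\ref{theorem:known}(3), its general member is K-stable. It therefore admits a K\"ahler--Einstein metric by \cite{CDS15} and \cite{T15}. \qed

\section{Sasaki--Einstein metrics on links}\label{section:links}

\begin{proof}[Proof of Theorem B]
For (1), note that $d_j\geq\min w_i\geq\rho$ and $\sum(w_i-\rho)=\sum(d_j-\rho)$. By the max-flow min-cut theorem, the hypothesis provides rational numbers $\lambda_{ij}\geq0$, vanishing unless $w_i\mid d_j$, with row sums $w_i-\rho$ and column sums $d_j-\rho$. Apply Proposition~\ref{proposition:transport}, starting from the empty list of weights, and then Lemma~\ref{lemma:adjunction}.

For (2), suppose first that the link is Sasaki--Einstein. The coordinate of weight $w_i$ is a nonzero holomorphic function of charge $w_i/\rho$ on the cone. By the Lichnerowicz obstruction (\cite{GMSY07}), this charge is at least $1$, with equality only if the cone is $\mathbb{C}^N$. The equations have no linear terms, so the cone is singular. Hence $\rho<\min w_i$.

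Conversely, assume $\rho<\min w_i$. For $c=1$ the assertion is \cite[Theorem~1.4]{LST25}, so let $c\geq2$. Put $h=\operatorname{lcm}(w_i)$. Let $V\subset\PP^{m-1}$ be a general complete intersection of degrees $d_j/h$, with coordinates $u_i$. Substituting $u_i=x_i^{h/w_i}$ gives a member $\widehat X$ of the family. It is smooth off the origin because $V$ is transverse to the coordinate strata. Its quotient by $\Gm$ is a crepant Galois cover of
\[
(V,\Delta),\qquad\Delta=\sum_i\left(1-\frac{w_i}h\right)H_i,\qquad H_i=V\cap\{u_i=0\}.
\]
After eliminating any linear equations, $V$ is a general Fano complete intersection and the $H_i$ are general hyperplane sections. Here $r=I/h$, so every inequality in Theorem~A holds strictly. We claim that $(V,\Delta)$ is K-stable.

If $w_i<h$ for all $i$, then Theorem~A and convexity give K-semistability for all coefficients in a small cube centered at those of $\Delta$. A divisor $E$ with $\beta(E)=0$ would satisfy $\ord_E(H_i)=S_{\OO(1)}(E)>0$ for every $i$. This is impossible because the $H_i$ have no common point.

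If some $w_i$ equals $h$, then every $d_j/h$ is at least $2$. Since $c\geq2$, the variety $V$ is K-stable by the Main Theorem. The pair $(V,(1+\varepsilon)\Delta)$ is K-semistable for small rational $\varepsilon>0$ by Theorem~A. As $\beta$ is affine in the coefficients, $(V,\Delta)$ is K-stable.

By Theorem~\ref{theorem:known}(2), the quotient of $\widehat X$ is K-polystable. The link of $\widehat X$ is therefore Sasaki--Einstein (\cite{CS19}; see \cite[\S2.3]{LST25}).
\end{proof}

\end{document}
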